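\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\0}{\mathbf{0}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{On zero-cycles on hypersurfaces of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
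We prove that every hypersurface of odd prime degree $p$ in $\PP^{n-1}$ over a number field has a zero-cycle of degree one when $n>p(p-1)^22^{p-1}$, with no assumption on its singularities or its local points.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $k$ of characteristic zero and a non-zero form $F\in k[x_1,\dots,x_n]$ of degree $d\geq 2$. Write $X\subset\PP^{n-1}_k$ for the hypersurface $F=0$, and put
\[
c(F)=n-\dim\{\x\in\AA^n:\nabla F(\x)=\0\}=n-1-\dim\Sing(X).
\]
Thus $c(F)=n$ exactly when $X$ is non-singular.

Over $\QQ$, Birch \cite{Birch62} proved that a non-singular ad\`elic point on $X$ guarantees a rational point if $c(F)>(d-1)2^d$. Skinner \cite{Skinner} obtained the same range over every number field. For quartic forms over $\QQ$ the requirement was relaxed to $c(F)\geq 41$ by Browning and Heath-Brown \cite{BHB} and to $c(F)\geq 30$ by Marmon and Vishe \cite{MV}. Diao and Wurzinger \cite{DW} have since shown that $c(F)\geq 2^{d+1}-3$ is enough in every degree.

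Far less is known when $c(F)$ is unrestricted. The cubic case is the exception. Here Davenport \cite{Davenport} showed that $16$ variables always give a rational zero, and Bonolis, Browning, Glas and Wang \cite{BBGW} have reached the optimal number $10$. In general odd degree, an earlier theorem of Birch \cite{Birch57} gives a zero once $n$ is large enough, but the number of variables it requires is enormous; see \cite{LSZ} for a recent account.

Kato and Kuzumaki \cite{KK} proposed asking instead for a \emph{zero-cycle of degree one}, that is, for points over finite extensions whose degrees have no common factor. Their conjecture predicts that $n>d^2$ suffices over a totally imaginary number field. For odd $d$ the same would then hold over any number field, on passing to a quadratic extension. In the same way, Wooley's work \cite{Wooley} over totally imaginary fields gives an unconditional bound which is doubly exponential in $d$. Our main result shows that, in prime degree, the question can be settled for all hypersurfaces at a cost of only a factor $\binom{d}{2}$ over Birch's range for non-singular ones.

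\begin{theorem}
\label{thm:main}
Let $K$ be a number field and let $X\subset\PP^{n-1}_K$ be a hypersurface of odd prime degree $p$. If
\[
n>p(p-1)^2\,2^{p-1},
\]
then $X$ has a zero-cycle of degree one.
\end{theorem}

For example, any quintic form in $1281$ variables over a number field has a non-trivial zero in an extension of degree prime to $5$.

The theorem falls short of the central problem in the subject. It does not lower the number of variables in the Hasse principle for non-singular forms, and it does not produce rational points. Its content lies in the singular case, which is handled by the following result over arbitrary fields of characteristic zero.

\begin{theorem}
\label{thm:sing}
Let $X\subset\PP^{n-1}_k$ be defined by a form $F$ of odd prime degree $p$. If
\[
n>\binom{p}{2}c(F),
\]
then $X$ has a zero-cycle of degree one.
\end{theorem}

The constant is within a factor $2$ of being optimal, since it cannot be replaced by anything smaller than $p^2/4$; see Section \ref{sec:descent}. For $p=3$ a slightly sharper statement, which moreover gives a rational point, is \cite[Theorem 1.3]{BBGW}. Theorem \ref{thm:sing} extends the zero-cycle form of that result to all odd prime degrees. It shows that singularities cost at most a polynomial factor in the problem of Kato and Kuzumaki.

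\begin{corollary}
\label{cor:transfer}
Let $p$ be an odd prime and let $B\geq 1$. Suppose that every non-singular hypersurface of degree $p$ over $k$ in more than $B$ variables has a zero-cycle of degree one. Then so does every hypersurface of degree $p$ over $k$ in more than $\binom{p}{2}B$ variables.
\end{corollary}

Any improvement in Birch's theorem over number fields therefore carries over to Theorem \ref{thm:main}. Colliot-Th\'el\`ene's local--global conjecture for zero-cycles \cite{CT}, together with Lemma \ref{lem:local} below, would allow $B=p^2$, and hence the range $n>p^3(p-1)/2$.

\subsection{Key ideas}
A form with a large singular locus lies in an ideal generated by a few forms of lower degree. When $d=p$ is prime, those degrees are all prime to $p$. If the generators are defined over $k$, B\'ezout's theorem then gives a point of degree prime to $p$.

Over $\overline{k}$, an efficient set of generators comes from expanding $F$ around a singular point, as in the work of Kazhdan, Lampert and Polishchuk \cite{KLP}. These generators are defined over an extension whose degree we cannot usefully bound, so adjoining their conjugates is not an option. Generators over the ground field are provided by Schmidt \cite{Schmidt} over $\QQ$ and by Baily and Lampert \cite{BL} over number fields. Their results could also be combined with B\'ezout's theorem, but to our knowledge they lose a factor at least exponential in $d$. We avoid descending the generators, and descend a point instead.

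\begin{proposition}
\label{prop:descent}
Let $p$ be a prime and let $F\in k[x_1,\dots,x_n]$ be a form of degree $d$. Suppose that $F$ lies in an ideal of $\overline{k}[x_1,\dots,x_n]$ generated by $h$ forms whose degrees are positive and prime to $p$. If $n>dh$, then $F$ has a non-trivial zero in an extension of $k$ of degree prime to $p$.
\end{proposition}

Suppose that the generators are defined over a field of degree $N$ over $k$. We look for a polynomial curve of degree less than $N$ which meets each conjugate of their zero locus $d$ times. Such a curve must lie on $X$. There are $nN$ unknowns and $dhN$ conditions, so $N$ cancels. Evaluation and interpolation have been used in a similar spirit to compare ranks of tensors over different fields, by Chen and Ye \cite{CY} and by Moshkovitz and Zhu \cite{MZ}. For linear generators, the proposition also follows from Derksen's work on the $G$-stable rank \cite{Derksen}.

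We construct the generators in Section \ref{sec:expansion} and prove Proposition \ref{prop:descent} in Section \ref{sec:descent}. Section \ref{sec:smooth} treats non-singular forms over number fields, and Section \ref{sec:general} completes the proofs.

\section{Expansion at a singular point}
\label{sec:expansion}

The following lemma is a variant of an argument in \cite{KLP}. We use the second order vanishing of $F$ along its singular locus to keep the degrees of the generators at most $d/2$.

\begin{lemma}
\label{lem:expansion}
Let $F$ be a non-zero form of degree $d\geq 2$ over $\overline{k}$. Then $F$ lies in an ideal generated by at most $\lfloor d/2\rfloor c(F)$ forms with degrees in the interval $[1,d/2]$.
\end{lemma}

\begin{proof}
Put $c=c(F)$. Let $W$ be an irreducible component of codimension $c$ of the affine variety $\nabla F=\0$, with its reduced structure, and let $\w$ be a smooth point of $W$. In the ring $\overline{k}[[y_1,\dots,y_n]]$ we may choose formal coordinates $u_1,\dots,u_n$, all vanishing at the origin, such that the translate $W-\w$ has ideal $I=(u_1,\dots,u_c)$.

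Let $G(\y)=F(\w+\y)$. All first partial derivatives of $G$ belong to $I$, and so does $G$ itself, by Euler's identity. Write
\[
G\equiv G_0+u_1G_1+\dots+u_cG_c \pmod{I^2},
\]
where $G_0,\dots,G_c$ are power series in $u_{c+1},\dots,u_n$. Since $G\in I$, we have $G_0=0$. The chain rule gives $\partial G/\partial u_i\in I$, whence $G_i=0$ for $1\leq i\leq c$. Thus $G\in I^2$, say
\begin{equation}
\label{eq:square}
F(\w+\y)=\sum_{1\leq i,j\leq c}a_{ij}(\y)u_i(\y)u_j(\y).
\end{equation}

Denote by $f^{(m)}$ the homogeneous part of degree $m$ of a power series $f$ in $\y$. The part of degree $d$ on the left of \eqref{eq:square} is $F(\y)$. As the $u_i$ have no constant term, we obtain
\[
F=\sum_{1\leq i,j\leq c}\ \sum_{\substack{l+m+m'=d\\ l\geq 0,\ m,m'\geq 1}}a_{ij}^{(l)}u_i^{(m)}u_j^{(m')}.
\]
Every term has $\min\{m,m'\}\leq d/2$. Hence $F$ lies in the ideal generated by the forms $u_i^{(m)}$ with $1\leq i\leq c$ and $1\leq m\leq d/2$.
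\end{proof}

\section{Descent by interpolation}
\label{sec:descent}

We first recall a classical consequence of B\'ezout's theorem, for which one may also consult Pfister \cite{Pfister}.

\begin{lemma}
\label{lem:bezout}
Let $G_1,\dots,G_r\in k[z_1,\dots,z_m]$ be forms, each of which is either zero or of positive degree prime to $p$. If $m>r$, then they have a common non-trivial zero in an extension of $k$ of degree prime to $p$.
\end{lemma}

\begin{proof}
We construct integral closed subschemes $Z_0\supset\dots\supset Z_r$ of $\PP^{m-1}_k$, of degrees prime to $p$, such that $\dim Z_i\geq m-1-i$ and $G_1,\dots,G_i$ vanish on $Z_i$. Take $Z_0=\PP^{m-1}_k$. Suppose that $Z_i$ has been found for some $i<r$, so that $\dim Z_i\geq 1$. If $G_{i+1}$ vanishes on $Z_i$, put $Z_{i+1}=Z_i$. Otherwise $G_{i+1}$ cuts out on $Z_i$ a cycle of degree $\deg G_{i+1}\deg Z_i$. This is prime to $p$, so one of the components of the cycle has degree prime to $p$, and we call it $Z_{i+1}$.

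Continuing from $Z_r$ with linear forms, we arrive at a closed point of degree prime to $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
Write $F=A_1U_1+\dots+A_hU_h$, where the $U_i$ are the given generators. Choose a finite extension $L=k(\theta)$ containing the coefficients of all the $A_i$ and $U_i$, and put $N=[L:k]$. Each of the $N$ embeddings $\sigma:L\to\overline{k}$ over $k$ gives an identity
\begin{equation}
\label{eq:conjugate}
F=A_1^\sigma U_1^\sigma+\dots+A_h^\sigma U_h^\sigma.
\end{equation}
Since $k$ is infinite, there are $b_1,\dots,b_d\in k$ for which the $dN$ elements $\sigma(\theta)+b_j$ are distinct.

Let $\z=(\z_0,\dots,\z_{N-1})$ consist of $N$ vectors of $n$ indeterminates each, and set
\[
\x_\z(T)=\z_0+\z_1T+\dots+\z_{N-1}T^{N-1}.
\]
For $1\leq i\leq h$ and $1\leq j\leq d$, expansion in the basis $1,\theta,\dots,\theta^{N-1}$ gives an identity
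\begin{equation}
\label{eq:coordinates}
U_i\big(\x_\z(\theta+b_j)\big)=\sum_{l=0}^{N-1}G_{ijl}(\z)\theta^l
\end{equation}
in $L[\z]$. Each $G_{ijl}$ has coefficients in $k$, and is either zero or a form of the same degree as $U_i$. We have $dhN$ such forms in $nN>dhN$ variables. By Lemma \ref{lem:bezout} they have a common zero $\z^*\neq\0$ over a field $k'\subset\overline{k}$ whose degree over $k$ is prime to $p$.

Now apply $\sigma$ to the coefficients in \eqref{eq:coordinates}, and only then substitute $\z=\z^*$. This shows that
\[
U_i^\sigma\big(\x_{\z^*}(\sigma(\theta)+b_j)\big)=0
\]
for all $i$, $j$ and $\sigma$. By \eqref{eq:conjugate}, the polynomial $F(\x_{\z^*}(T))$ therefore has $dN$ distinct roots. Its degree is at most $d(N-1)$, so it vanishes identically. If $m$ is the largest index with $\z^*_m\neq\0$, then its coefficient of $T^{dm}$ is $F(\z^*_m)$. Thus $\z_m^*$ is a non-trivial zero of $F$ over $k'$.
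\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
By Lemma \ref{lem:expansion}, we may apply Proposition \ref{prop:descent} with $d=p$ and $h\leq (p-1)c(F)/2$. Hence $X$ has a closed point of degree prime to $p$. A line over $k$ not contained in $X$ cuts out a zero-cycle of degree $p$. A suitable integral combination of the two has degree one.
\end{proof}

\begin{rem}
Let $F$ be the reduced norm of a central division algebra of degree $p$ over $\QQ$, so that $n=p^2$. The algebra remains a division algebra over any extension of degree prime to $p$, so $F$ has no non-trivial zero there. Over $\overline{\QQ}$ the form becomes the determinant of a $p\times p$ matrix, which lies in the ideal generated by the $p$ entries of a row. The condition $n>dh$ in Proposition \ref{prop:descent} is thus sharp. Moreover $c(F)=4$, which gives the lower bound $p^2/4$ for the constant in Theorem \ref{thm:sing}.

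Over $\CC((t_1))\cdots((t_n))$, the forms $Q=\sum t_ix_i^2$ and $C=\sum t_ix_i^3$ show that the shape of Theorem \ref{thm:sing} is also forced. The quintic $QC$ has $c(QC)\leq 2$ and no non-trivial zero, so one cannot ask for a rational point. The quartic $Q^2$ has $c(Q^2)=1$ and, by Springer's theorem, no non-trivial zero in any extension of odd degree. Thus the statement does not extend to arbitrary degrees.
\end{rem}

\section{Zero-cycles over number fields, non-singular case}
\label{sec:smooth}

Our analytic input is the following theorem of Skinner \cite{Skinner}; see also Frei and Madritsch \cite{FM}. It is essential for us that the range does not depend on the field.

\begin{lemma}
\label{lem:skinner}
Let $F$ be a non-singular form of degree $d\geq 2$ in $s>(d-1)2^d$ variables over a number field $L$. If $F$ has a non-trivial zero over every completion of $L$, then it has one over $L$.
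\end{lemma}

The local hypothesis will be removed using a result of Kato and Kuzumaki \cite{KK}. We include its short proof.

\begin{lemma}
\label{lem:local}
Let $E$ be a non-archimedean local field of characteristic zero. Any form $F$ of prime degree $p$ in $s>p^2$ variables over $E$ has a non-trivial zero in an extension of degree prime to $p$.
\end{lemma}

\begin{proof}
Assume the contrary. After an unramified extension of degree prime to $p$, we may suppose that the residue field $\kappa$ has more than $p$ elements. Let $\cO$ be the valuation ring, $\pi$ a uniformiser and $v$ the normalised valuation.

If $\x,\y\in E^s$ are linearly independent, then $F(\x+T\y)$ has degree $p$ in $T$. It is irreducible, since a proper factor would give a zero in an extension of degree less than $p$. Its roots therefore all have the same valuation, and so the least valuation among its coefficients is attained by the first or the last. Taking $T=1$, we get
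\[
v(F(\x+\y))\geq\min\{v(F(\x)),v(F(\y))\}.
\]
For linearly dependent vectors this inequality follows from homogeneity.

Consequently $\Lambda_i=\{\x\in E^s:v(F(\x))\geq i\}$ is an $\cO$-module for each $i\in\ZZ$. It is open, and it is bounded because $F$ has no zero on the compact set of primitive vectors. Thus $\Lambda_i$ is a lattice, and $\Lambda_{i+p}=\pi\Lambda_i$. It follows that
\[
\sum_{i=0}^{p-1}\dim_\kappa(\Lambda_i/\Lambda_{i+1})=s>p^2,
\]
so that one of the summands, say $m=\dim_\kappa(\Lambda_i/\Lambda_{i+1})$, exceeds $p$.

Lift a basis of this quotient to $\e_1,\dots,\e_m\in\Lambda_i$, and put
\[
G(t_1,\dots,t_m)=\pi^{-i}F(t_1\e_1+\dots+t_m\e_m).
\]
The values of $G$ on $\cO^m$ are integral, and its values on primitive vectors are units. Its coefficients are also integral. Otherwise some multiple $\pi^jG$ with $j\geq 1$ would reduce to a non-zero polynomial of degree $p<\#\kappa$ vanishing on all of $\kappa^m$, which is impossible. The reduction of $G$ is then a form of degree $p$ in $m>p$ variables over $\kappa$ with no non-trivial zero. This contradicts Chevalley's theorem.
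\end{proof}

\begin{proposition}
\label{prop:smooth}
Let $Y\subset\PP^{s-1}_K$ be a non-singular hypersurface of odd prime degree $p$ over a number field $K$. If $s>(p-1)2^p$, then $Y$ has a zero-cycle of degree one.
\end{proposition}

\begin{proof}
Let $S$ be the set of places $v$ with $Y(K_v)=\emptyset$. It contains no archimedean place, as $p$ is odd. It contains no place of good reduction, by Chevalley's theorem and Hensel's lemma. So $S$ is finite. Since $s>p^2$, Lemma \ref{lem:local} gives for each $v\in S$ an extension $E_v/K_v$, of degree $m_v$ prime to $p$, with $Y(E_v)\neq\emptyset$.

Put $m=\prod_{v\in S}m_v$. For $v\in S$ choose a monic separable polynomial $f_v\in K_v[T]$ of degree $m$ such that
\[
K_v[T]/(f_v)\cong E_v^{\,m/m_v}.
\]
At one further finite place $v_0$ choose a monic irreducible polynomial $f_{v_0}\in K_{v_0}[T]$ of degree $m$. By weak approximation and Krasner's lemma there is a monic $f\in K[T]$ of degree $m$ with $K_v[T]/(f)\cong K_v[T]/(f_v)$ for all $v\in S\cup\{v_0\}$.

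Then $L=K[T]/(f)$ is a field of degree $m$ over $K$, and each of its completions above a place $v\in S$ is isomorphic to $E_v$. Hence $Y$ has points over all completions of $L$, and Lemma \ref{lem:skinner} gives $Y(L)\neq\emptyset$. As $p\nmid m$ and a line section has degree $p$, the proposition follows.
\end{proof}

\section{Zero-cycles over number fields, general case}
\label{sec:general}

It remains to combine the singular and non-singular cases.

\begin{proof}[Proof of Corollary \ref{cor:transfer}]
Let $X$ be defined by a form $F$ of degree $p$ in $n>\binom{p}{2}B$ variables, and put $c=c(F)$. If $c\leq B$, then Theorem \ref{thm:sing} applies. Suppose that $c>B$. Since $\dim\Sing(X)=n-1-c$, a general linear subspace $H\subset\PP^{n-1}$ of dimension $c-1$ avoids $\Sing(X)$. By Bertini's theorem, $X\cap H$ is then a non-singular hypersurface of degree $p$ in $H$. As $k$ is infinite, $H$ may be chosen over $k$. The section is defined by a form in $c>B$ variables. It therefore carries a zero-cycle of degree one, and so does $X$.
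\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:smooth}, we may apply Corollary \ref{cor:transfer} with $k=K$ and $B=(p-1)2^p$. This gives the range $n>\binom{p}{2}B=p(p-1)^22^{p-1}$.
\end{proof}

\begin{rem}
Suppose that $K=\QQ$ and that $X$ has a non-singular ad\`elic point. One may then use \cite[Theorem 1.1]{DW} when $c(F)\geq 2^{p+1}-3$, and Theorem \ref{thm:sing} otherwise. This gives a zero-cycle of degree one for $n>p(p-1)(2^p-2)$. For quintic forms the condition reads $n\geq 601$.
\end{rem}

\end{document}
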